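\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cf}{cf}

\title{A Short Route from Forcing Axioms to Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
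We give simpler proofs of two theorems of Hoffelner: $\MA$ together with
$\Sigma^1_3$-uniformization can be forced over $L$, and $\BPFA$ together with
$\omega_1=\omega_1^{L[r]}$ implies $\Sigma^1_3(r)$-uniformization. We use
neither Suslin trees nor David's trick, and we replace the
Caicedo--Veli\v{c}kovi\'c coding by a count of intervals. Both theorems
extend to $\Sigma^1_n$ for every $n\ge3$.
\end{abstract}

\section{Introduction}

A function $f$ \emph{uniformizes} a set $A\subseteq 2^\omega\times2^\omega$ if
its graph lies inside $A$ and its domain is the projection of $A$ to the first
coordinate. One wants $f$ to be no harder to define than $A$.

\begin{definition}
A pointclass $\Gamma$ has the uniformization property if each
$A\subseteq 2^\omega\times 2^\omega$ in $\Gamma$ is uniformized by a function
with graph in $\Gamma$.
\end{definition}

Kond\^o's theorem gives this property for $\Pi^1_1$ and $\Sigma^1_2$. Higher
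up, the answer depends on the axioms. Addison \cite{Addison} obtained it in $L$
for all $\Sigma^1_n$, $n\geq 2$, by choosing least witnesses in the
constructible wellorder. Under projective determinacy, and so under
$\mathsf{PFA}$ \cite{Steel}, it holds for $\Pi^1_3$ and fails for $\Sigma^1_3$
\cite{Moschovakis}. Hoffelner \cite{Ho20} showed that the weaker forcing axioms
$\MA$ and $\BPFA$ allow the behaviour of $L$ at the third level. His two main
theorems are the case $n=3$ of the following statements.

\begin{theoremA}
Some generic extension of $L$ satisfies $\MA$ and has the
$\Sigma^1_n$-uniformization property, lightface and relative to any real, for
all $n\ge 3$.
\end{theoremA}

\begin{theoremB}
Suppose that $\BPFA$ holds and that $r$ is a real with
$\omega_1^{L[r]}=\omega_1$. For all $n\geq3$ and all reals $s$, each
$\Sigma^1_n(s)$ subset of the plane is uniformized by a $\Sigma^1_n(r,s)$
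function.
\end{theoremB}

In \cite{Ho20} the first theorem is proved by coding reals into Suslin trees,
which are coded into other Suslin trees, which are coded into stationary sets.
The second rests on the coding of reals by triples of ordinals due to Caicedo
and Veli\v{c}kovi\'c \cite{CV}. Both proofs use a hierarchy of models of a
special theory, and the localization method of David \cite{David}, as in
Caicedo and Friedman \cite{CF}. Later Hoffelner built, by further iterations,
models of uniformization at all levels with $\BPFA$ \cite{Ho24}, and with
Martin's Axiom and a large continuum \cite{Ho26}. So the consistency of the
conclusions for $n>3$ is known, although we have not seen Theorem B stated as
an implication for those $n$.

We derive both theorems from a single object, a $\Sigma_1$-definable map from
$\omega_2$ onto the reals. The simplifications, and what they owe to earlier
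work, are as follows.

\begin{enumerate}
\item The passage from $\Sigma_1$ to $\Sigma^1_3$
(Lemma~\ref{localization}) is a result of Caicedo and Friedman \cite{CF}. In
place of David's trick we use an elementary chain indexed by the reals of
$L[r]$. The choice of least witnesses is then Addison's.

\item For Theorem A we write the reals directly into stationary sets. This is a
standard device (see \cite{FF}), and it is the bottom layer of \cite{Ho20}.
Since ccc forcing cannot disturb such a code, the layers of trees can be
dropped.

\item For Theorem B we keep the plan of \cite{CV}: code each real, stabilize
each ordinal, and compare witnesses on a club. The forcing is Moore's for the
Mapping Reflection Principle \cite{Moore}, where one ordinal codes a subset of
$\omega_1$ modulo the nonstationary ideal. What is different here is the code.
One ordinal codes a real outright, and we read it by counting the intervals of
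a ladder that a countable set meets. Lemma~\ref{oscillation}, which controls
this count, adapts Todorcevic's oscillation technique \cite{Walks}; compare
Veli\v{c}kovi\'c's use of intervals in $\omega_2$ \cite{Vel} and the survey
\cite{FV}.

\item The hierarchy of models is replaced by the wellfoundedness of a tree
(Lemma~\ref{towers}). Infinite sequences of witnesses, each certifying the one
before, occur for another purpose in \cite{FSW}, where it is also noted that
the wellorder of \cite{CV} has $\Sigma_1$ initial segments.
\end{enumerate}

No result of \cite{Ho20}, \cite{CV}, \cite{CF} or \cite{Moore} is assumed.
Besides textbook material \cite{Jech}, we quote only almost disjoint coding,
the basic iteration theorems for $S$-proper forcing, and Bagaria's formulation
of $\BPFA$.

Sections 1.1 and 1.2 fix the tools. Section 1.3 reduces uniformization to an
enumeration of the reals, and Section 1.4 proves Theorem A. Section 2, which
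does not depend on Section 1.4, proves Theorem B.

\subsection{Notation}

Reals are elements of $2^\omega$, identified with subsets of $\omega$, and
$y\oplus z$ is the real coding the pair $(y,z)$. Throughout, $r$ is a real with
$\omega_1^{L[r]}=\omega_1$; in Theorem A it is $0$. Let
$X=\{u_\xi:\xi<\omega_1\}$ be the reals of $L[r]$, listed in the canonical
wellorder $<_r$. The relation ``$u,v\in X$ and $u<_r v$'' is $\Sigma^1_2(r)$.

By $\Sigma_1$ we always mean $\Sigma_1$-definable over $(H(\omega_2),\in)$ with
$\omega_1$ and $r$ as the only parameters, and likewise for $\Delta_1$. Recall
that $\Sigma_1$ relations are closed under $\wedge$, $\vee$, $\exists$ and
bounded $\forall$, that total $\Sigma_1$ functions are $\Delta_1$, and that
$\Sigma^1_2(r)$ relations are $\Sigma_1$. Wellfoundedness and G\"odel's pairing
function $\langle\cdot,\cdot\rangle$ are $\Delta_1$. The map
$\alpha\mapsto L_\alpha[r]$ is $\Sigma_1$, so sets definable over
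$L_{\omega_1}[r]$ from $r$, such as $(u_\xi:\xi<\omega_1)$, may be used freely
in $\Sigma_1$ definitions.

\subsection{The forcings we need}

Almost disjoint forcing enters only through the following consequence.

\begin{fact}[Martin--Solovay \cite{MS}]
Assume $\MA$. If $\mathcal A$ is an almost disjoint family of at most
$\aleph_1$ infinite subsets of a countable set, and
$\mathcal B\subseteq\mathcal A$, then some set $a$ has infinite intersection
with exactly those members of $\mathcal A$ that belong to $\mathcal B$.
\end{fact}

View a real $a$ as a subset of $\omega\times2^{<\omega}$, and for a real $u$ put
\[
a[u]=\{n: (n,u\res k)\in a\text{ for infinitely many }k\}.
\]
The sets $\{(n,u\res k):k<\omega\}$, for $n<\omega$ and $u\in X$, are almost
disjoint. Hence under $\MA$:
\begin{equation}\label{ad}
\text{every function from $X$ to $2^\omega$ has the form }u\mapsto a[u].
\end{equation}
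In particular, reals can name all the elements of $H(\omega_2)$. Define a
relation on $\omega_1$ by
$\xi\mathrel{E_a}\eta\Leftrightarrow 0\in a[u_{\langle\xi,\eta\rangle}]$. If
$E_a$ is wellfounded, let $\pi(\eta)=\{\pi(\xi):\xi\mathrel{E_a}\eta\}$ and
$\val(a)=\pi(0)$. Otherwise let $\val(a)=\emptyset$. Then $\val$ is a total
$\Sigma_1$ function on the reals, and by \eqref{ad} its range under $\MA$ is
$H(\omega_2)$.

The rest of this subsection is needed only for Theorem A. Let
$S\subseteq\omega_1$ be stationary. A poset $\forceP$ is \emph{$S$-proper} if,
for large regular $\theta$ and club many countable $M\prec H(\theta)$, whenever
$M\cap\omega_1\in S$ each condition in $M$ has an $(M,\forceP)$-generic
extension. Such a poset preserves $\omega_1$ and the stationarity of $S$. All
ccc posets are $S$-proper.

For $T\subseteq\omega_1$, let $\mathbb C(T)$ consist of the countable closed
subsets of $\omega_1$ that avoid $T$, ordered by end-extension. If $S\cap T$ is
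bounded, then $\mathbb C(T)$ is $S$-proper and adds a club disjoint from $T$.
Indeed, if $M\cap\omega_1\in S$ lies above the bound, then the union of an
$M$-generic sequence of conditions becomes a condition when the point
$M\cap\omega_1$ is added.

\begin{fact}[Shelah {\cite[Chapter III]{Shelah}}; see also \cite{Goldstern,FF}]
\label{iteration}
A countable support iteration of $S$-proper posets is $S$-proper. Suppose
moreover that $\CH$ holds, that the length is $\gamma\le\omega_2$, and that each
iterand is forced to have size at most $\aleph_1$. Then the iteration has the
$\aleph_2$-cc. If $\gamma<\omega_2$, it has a dense subset of size at most
$\aleph_1$ and forces $\CH$.
\end{fact}

\subsection{From an enumeration to uniformization}

In this subsection we assume $\MA$.

\begin{lemma}\label{localization}
Every $\Sigma_1$ set of reals is $\Sigma^1_3(r)$.
\end{lemma}

\begin{proof}
Let the set be defined by the $\Sigma_1$ formula $\varphi(x,r,\omega_1)$. An
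\emph{$x$-model} is a wellfounded model of $\ZFC^-$ whose transitive collapse
contains $x$ and $r$ and satisfies ``$\omega_1$ exists and
$\varphi(x,r,\omega_1)$''. Write $M\lhd M'$ if $M\prec M'$ and some element of
$M'\setminus M$ is a countable ordinal in the sense of $M'$.

Consider countable structures whose universe is a set of reals. Such a
structure is coded by one real, which lists the universe and gives the relation
on the indices. In the codes, being an $x$-model is $\Pi^1_1$ in $x,r$, and
$\lhd$ is $\Delta^1_1$. So the following statement about $x$ is
$\Sigma^1_3(r)$:
\begin{itemize}
\item[$(\ast)$] there is a real $a$ such that, for all $u<_r v$ in $X$, the
reals $a[u]$ and $a[v]$ code $x$-models $M_u$ and $M_v$ with $M_u\lhd M_v$.
\end{itemize}

Suppose that $H(\omega_2)\models\varphi(x,r,\omega_1)$. Take a
$\lhd$-increasing $\omega_1$-chain of countable elementary submodels of
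$H(\omega_2)$ containing $x$ and $r$. Its union has size $\aleph_1$, so we may
rename its elements as reals. Now \eqref{ad} gives $(\ast)$.

Conversely, assume $(\ast)$ and let $M$ be the union of the elementary chain
$(M_u:u\in X)$. Each countable subset of $M$ lies in one $M_u$, so $M$ is
wellfounded, and therefore an $x$-model. Identify it with its transitive
collapse, a subset of $H(\omega_2)$. Each step of the chain adds a countable
ordinal, so $\omega_1^M=\omega_1$. Thus $\varphi(x,r,\omega_1)$ holds in $M$,
and by upward absoluteness in $H(\omega_2)$.
\end{proof}

\begin{definition}
An \emph{enumeration} is a total $\Sigma_1$ function from $\omega_2$ onto
$2^\omega$.
\end{definition}

\begin{lemma}\label{uniformization}
If there is an enumeration, then $\Sigma^1_n(r,s)$ has the uniformization
property for every $n\ge3$ and every real $s$.
\end{lemma}

\begin{proof}
All hypotheses persist when $r$ is replaced by $r\oplus s$, so we may ignore
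$s$. Let $e$ be an enumeration, and let
$A(x,y)\Leftrightarrow\exists z\,B(x,y\oplus z)$ with $B$ in $\Pi^1_{n-1}(r)$.
Put
\[
J(x,w)\ \Leftrightarrow\ \exists\alpha\,\bigl(e(\alpha)=w\ \wedge\
\forall\beta<\alpha\ \neg B(x,e(\beta))\bigr).
\]
Then $B(x,w)\wedge J(x,w)$ says that $w$ is the first real listed by $e$ with
$B(x,w)$. Hence
\[
f(x)=y\ \Leftrightarrow\ \exists z\,\bigl(B(x,y\oplus z)\wedge J(x,y\oplus z)\bigr)
\]
uniformizes $A$, and it suffices to show that $J$ is $\Sigma^1_n(r)$. For $n=3$
the relation $\neg B$ is $\Sigma^1_2(r)$, so $J$ is $\Sigma_1$, and
Lemma~\ref{localization} finishes the proof.

For $n\ge4$ write $\neg B(x,v)\Leftrightarrow\exists t\,D(x,v,t)$ with $D$ in
$\Pi^1_{n-2}(r)$. The at most $\aleph_1$ witnesses $t$ needed for $J(x,w)$ can
be collected into a set named by one real. So $J(x,w)$ holds iff some real $a$
satisfies both
\begin{gather*}
\exists\alpha\,\bigl(e(\alpha)=w\ \wedge\ \forall\beta<\alpha\ \exists
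t\in2^\omega\ (e(\beta),t)\in\val(a)\bigr),\\
\forall v,t\in 2^\omega\,\bigl((v,t)\in\val(a)\rightarrow D(x,v,t)\bigr).
\end{gather*}
By Lemma~\ref{localization} the first line is $\Sigma^1_3(r)$ and the second is
$\Pi^1_{n-1}(r)$.
\end{proof}

\subsection{Iteration over $L$}

Work in $L$. Let $(D_\xi:\xi<\omega_1)$ be Jensen's $\diamondsuit$-sequence,
which is definable over $L_{\omega_1}$. Let $A_\eta$, for $\eta<\omega_2$, be
the $\eta$-th subset of $\omega_1$ in the constructible order, and put
\[
S_\eta=\{\xi<\omega_1: A_\eta\cap\xi=D_\xi\}.
\]
These sets are stationary, and any two have bounded intersection. The map
$\eta\mapsto S_\eta$ is computed by the levels of $L$, so it is $\Sigma_1$ in
every extension with the same $\omega_1$ and $\omega_2$. For $\alpha<\omega_2$,
$n<\omega$ and $i<2$ write $S(\alpha,n,i)=S_{\omega\cdot\alpha+2n+i+1}$. Note
that $S_0$ is not one of these.

We define a countable support iteration
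$(\forceP_\beta,\dot\forceQ_\beta:\beta<\omega_2)$ with limit
$\forceP_{\omega_2}$. For each $\alpha<\omega_2$, a bookkeeping function
supplies $\forceP_{2\alpha}$-names for a partial order on $\omega_1$ and for a
real $x_\alpha$.
\begin{itemize}
\item At stage $2\alpha$ we force with the given partial order if it is ccc,
and trivially otherwise.
\item At stage $2\alpha+1$ we force with $\mathbb C(T_\alpha)$, where
$T_\alpha=\bigcup_{n<\omega}S(\alpha,n,x_\alpha(n))$.
\end{itemize}
Any $S_\eta$ that does not occur in this countable union has bounded
intersection with $T_\alpha$. In particular all iterands are $S_0$-proper. By
induction and Fact~\ref{iteration}, they have size at most $\aleph_1$, each
$\forceP_\beta$ with $\beta<\omega_2$ has a dense subset of size at most
$\aleph_1$, and $\forceP_{\omega_2}$ preserves $\omega_1$ and has the
$\aleph_2$-cc. There are thus only $\aleph_2$ nice names to consider, and we
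arrange as usual that each is supplied cofinally often. Let $G$ be generic and
$W=L[G]$.

\subsubsection{Properties of $W$}

\begin{lemma}
$W$ satisfies $\MA$, and $\alpha\mapsto x_\alpha$ is an enumeration in $W$.
\end{lemma}

\begin{proof}
By the chain condition, every subset of $\omega_1$ in $W$ appears at a stage
below $\omega_2$. So every real is some $x_\alpha$. A ccc partial order on
$\omega_1$ in $W$ appears at some stage together with any $\aleph_1$ given dense
sets. It is ccc at all later stages, because it is ccc in $W$, and so at one of
them we force with it. This gives $\MA$.

We claim that $S=S(\alpha,n,i)$ is nonstationary in $W$ iff $x_\alpha(n)=i$. If
$x_\alpha(n)=i$, we added a club avoiding $S$. Otherwise, choose
$p\in G\cap\forceP_{2\alpha}$ forcing $\dot x_\alpha(n)\ne i$. Every iterand
other than $\dot\forceQ_{2\alpha+1}$ is $S$-proper, and $p$ forces that this one
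is too. By Fact~\ref{iteration} the iteration below $p$ is $S$-proper, so $S$
remains stationary.

Consequently $x=x_\alpha$ iff some club is disjoint from $S(\alpha,n,x(n))$ for
all $n$. This condition is $\Sigma_1$.
\end{proof}

Theorem A now follows from Lemma~\ref{uniformization}.

\section{$\BPFA$ and uniformization}

Since $\BPFA$ implies $\MA$, Theorem B follows from Lemma~\ref{uniformization}
and the next result.

\begin{theorem}\label{enumeration}
If $\BPFA$ holds and $\omega_1=\omega_1^{L[r]}$, then there is an enumeration.
\end{theorem}

We use the axiom in the following form.

\begin{fact}[Bagaria \cite{Bagaria}]\label{bagaria}
Assume $\BPFA$. A $\Sigma_1$ sentence with arbitrary parameters from
$H(\omega_2)$ that holds in a proper forcing extension holds in $H(\omega_2)$.
\end{fact}

For limit $\alpha<\omega_1$, let $C_\alpha$ be the $L[r]$-least cofinal subset
of $\alpha$ of order type $\omega$. If $M$ is a countable set of ordinals of
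limit order type $\alpha$, let $C_M\subseteq M$ be the image of $C_\alpha$ under
the increasing enumeration of $M$. For $\xi<\sup M$ put
$g_M(\xi)=|C_M\cap\xi|$. For $N\subseteq M$ with $\sup N<\sup M$ put
\[
\osc(N,M)=\bigl|\,g_M[N]\,\bigr|.
\]
Thus $C_M$ cuts $\sup M$ into $\omega$ intervals, and $\osc(N,M)$ is the finite
number of them that $N$ meets. Let $o(N,M)\in2^\omega$ be the binary expansion
of this number, least significant digit first and padded with zeros.

\begin{definition}
A \emph{chain} on an ordinal $\delta$ is a continuous $\subseteq$-increasing
sequence $(N_\xi:\xi<\lambda)$, $\lambda\le\omega_1$, of countable subsets of
$\delta$ with strictly increasing suprema, such that for each limit
$\nu<\lambda$ the limit
\[
\lim_{\xi\to\nu}o(N_\xi,N_\nu)
\]
exists in $2^\omega$. These limits are the \emph{values} of the chain. A
\emph{filtration} of $\delta$ is a chain of length $\omega_1$ with union
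$\delta$. We say that $\delta$ \emph{codes} $x$ if $\delta$ has a filtration
whose only value is $x$.
\end{definition}

Being a filtration of $\delta$, and being one of its values, are $\Delta_1$
notions. An ordinal with a filtration has cofinality $\omega_1$, because the
suprema increase strictly.

\begin{lemma}\label{common}
Any two filtrations of $\delta$ have a value in common. In particular, $\delta$
codes at most one real.
\end{lemma}

\begin{proof}
The two sequences agree on a club $D\subseteq\omega_1$. At a limit point $\nu$
of $D$, both values can be computed along $D\cap\nu$.
\end{proof}

The next lemma is the combinatorial core, and it is a theorem of $\ZFC$ for any
ladder system. We find a set in the club that consists of a fixed initial part
and $k$ blocks. We then move the blocks, one at a time, into separate intervals
of the ladder.

\begin{lemma}\label{oscillation}
Let $\theta$ be large and regular, let $M\prec H(\theta)$ be countable, and let
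$E\in M$ be club in $[\omega_2]^{\le\omega}$. There is $m<\omega$ such that for
every $k<\omega$ some $N\in E\cap M$ has $\osc(N,M\cap\omega_2)=m+k$.
\end{lemma}

\begin{proof}
Write $C=C_{M\cap\omega_2}$ and $g=g_{M\cap\omega_2}$. Fix
$f:[\omega_2]^{<\omega}\to\omega_2$ in $M$ such that all countable $f$-closed
sets belong to $E$. Choose in $M$ a sequence $(H_i:i<\omega)$ of elementary
submodels of $H(\omega_3)$ containing $f$, such that the sets
$\delta_i=H_i\cap\omega_2$ are strictly increasing ordinals of cofinality
$\omega_1$. Let $N^*\in M$ be the closure of $\{\delta_i:i<\omega\}$ under $f$.
As $N^*$ is countable, $N^*\cap\delta_i$ is bounded in $\delta_i$. Put
\[
\beta=\sup(N^*\cap\delta_0)+1,\qquad h=g\res\beta,\qquad m=|h[N^*\cap\beta]|.
\]
The function $h$ is definable from $\beta$ and the finite set $C\cap\beta$. So
it belongs to $M$ and to every $H_i$.

By a \emph{block} we mean an interval $[\gamma,\gamma']$ with
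$\beta\le\gamma\le\gamma'<\omega_2$. Let $\sigma$ be a finite sequence of
blocks.
\begin{itemize}
\item $\sigma$ is \emph{$0$-good} if there is a countable $f$-closed set $N$
such that $|h[N\cap\beta]|=m$, $N$ meets every block of $\sigma$, and
$N\setminus\beta$ is covered by these blocks.
\item $\sigma$ is \emph{$(j+1)$-good} if for every $\gamma<\omega_2$ there is a
block $I$ above $\gamma$ such that $\sigma^\frown I$ is $j$-good.
\end{itemize}
Each of these properties is definable over $H(\omega_3)$ from $f$, $h$ and $m$.
Fix $k$.

\medskip
\noindent\emph{Step 1: the empty sequence is $k$-good.} Let
$I_i=[\delta_i,\sup(N^*\cap\delta_{i+1})]$. The set $N^*\cap\delta_k$ is
$f$-closed, and it witnesses that $(I_0,\dots,I_{k-1})$ is $0$-good. Suppose
that $(I_0,\dots,I_i)$ is $j$-good. Then $(I_0,\dots,I_{i-1})$ is $(j+1)$-good.
For this sequence lies in $H_i$, so otherwise there would be a counterexample
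$\gamma\in H_i\cap\omega_2=\delta_i$, whereas $I_i$ lies above every such
$\gamma$. Applying this $k$ times proves the claim.

\medskip
\noindent\emph{Step 2: placing the blocks.} Suppose that $\sigma\in M$ is
$(j+1)$-good. Pick $\gamma\in M\cap\omega_2$ such that $g(\gamma)$ exceeds all
values of $g$ on $\beta$ and on the blocks of $\sigma$. By elementarity, $M$
contains an $\omega$-sequence of pairwise disjoint blocks $I$ above $\gamma$,
each with $\sigma^\frown I$ $j$-good. This sequence is bounded by an element of
$M\cap\omega_2$, and $C$ has only finitely many points below that bound. So one
of these blocks $I$ misses $C$. Then $I\in M$, and $g$ is constant on $I$ with
value at least $g(\gamma)$.

Start from the empty sequence and do this $k$ times. We obtain a $0$-good
$\sigma\in M$ with $k$ blocks, on which $g$ takes $k$ distinct constant values,
none in the range of $h$. Let $N\in M$ witness that $\sigma$ is $0$-good. Then
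$N\in E$ and $|g[N]|=m+k$.
\end{proof}

For an ordinal $\delta$ of uncountable cofinality and $K\subseteq2^\omega$, let
$\forceP(\delta,K)$ be the set of chains on $\delta$ of successor length with all
values in $K$, ordered by end-extension. The following proof of properness is
Moore's \cite{Moore}, run with a requirement that tightens at each step.

\begin{lemma}\label{proper}
Suppose that either $K=2^\omega$, or $\delta=\omega_2$ and $K$ is a singleton.
Then $\forceP=\forceP(\delta,K)$ is proper and adds a filtration of $\delta$
with all values in $K$.
\end{lemma}

\begin{proof}
A condition can be extended by one term containing any given finite subset of
$\delta$. So the generic sequence has union $\delta$. If $\forceP$ is proper,
then $\delta$ remains uncountable and the sequence has length $\omega_1$. It
remains to prove properness.

Fix a regular $\kappa$ such that $\delta$ and the power set of $\forceP$ belong
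to $H(\kappa)$, and a much larger regular $\theta$. Let $M\prec H(\theta)$ be
countable with $\forceP,\delta,\kappa\in M$, and let $p_0\in\forceP\cap M$.
Write $M_\delta=M\cap\delta$. Call $s\in2^{<\omega}$ \emph{large} if every club
$E\in M$ of $[\delta]^{\le\omega}$ has an element $N\in M$ with
$s\subseteq o(N,M_\delta)$.

There is $x\in K$ all of whose initial segments are large. In the second case
this holds because every $s$ is large by Lemma~\ref{oscillation}, since $s$
begins the binary expansions of arbitrarily large integers. In the first case,
the empty sequence is large. If clubs $E_0,E_1\in M$ show that $s^\frown0$ and
$s^\frown1$ are not large, then $E_0\cap E_1$ shows that $s$ is not large. So we
can choose $x$ digit by digit.

List the dense subsets of $\forceP$ in $M$ as $(D_n:n<\omega)$. Given
$p_n\in M$, we find a proper extension $p_{n+1}\in D_n\cap M$ such that
\begin{equation}\label{newterms}
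x\res n\subseteq o(N,M_\delta)\quad\text{for every new term $N$ of }p_{n+1}.
\end{equation}
The sets $H\cap\delta$, for countable $H\prec H(\kappa)$ containing
$\forceP,\delta,p_n,D_n$, include a club that belongs to $M$. Since $x\res n$ is
large, there is such an $H\in M$ with
$x\res n\subseteq o(H\cap\delta,M_\delta)$. Choose a finite
$b\subseteq H\cap\delta$ with $g_{M_\delta}[b]=g_{M_\delta}[H\cap\delta]$.
Inside $H$, extend $p_n$ by one term containing $b$, and then extend further to
$p_{n+1}\in D_n$. Every new term $N$ satisfies
$b\subseteq N\subseteq H\cap\delta$, so
$o(N,M_\delta)=o(H\cap\delta,M_\delta)$. This gives \eqref{newterms}.

The sequence $\bigcup_np_n$ has limit length, and by density its terms have
union $M_\delta$. Append $M_\delta$ as a last term. By \eqref{newterms} the new
limit exists and equals $x$. So we have a condition below every $p_n$, and it is
$(M,\forceP)$-generic.
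\end{proof}

\begin{corollary}\label{coding}
Assume $\BPFA$.
\begin{enumerate}
\item Every $\delta<\omega_2$ of cofinality $\omega_1$ has a filtration.
\item Every real $x$ is coded by some $\delta<\omega_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The statements ``$\delta$ has a filtration'' and ``some ordinal codes $x$'' are
$\Sigma_1$ in $\delta$ and in $x$ respectively. They are forced by
$\forceP(\delta,2^\omega)$ and by $\forceP(\omega_2,\{x\})$. Apply
Fact~\ref{bagaria}.
\end{proof}

One difficulty is left. ``$\delta$ codes $x$'' is $\Sigma_1$, but we have no
$\Sigma_1$ way to say that $\delta$ codes nothing. We get around this by asking
that the witness be coded as well, and then its witness, and so on.

Write $R(a,\delta,x)$ if $\val(a)$ is a filtration of $\delta$ whose only value
is $x$. This is a $\Delta_1$ relation. For $\gamma,\delta<\omega_2$, a
\emph{$(\gamma,\delta)$-tower} is a sequence $(a_n:n<\omega)$ of reals such that
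\begin{equation}\label{tower}
R(a_1,\delta,a_0)\quad\text{and}\quad
\forall n\ \exists\eta<\gamma\ R(a_{n+1},\eta,a_n).
\end{equation}

\begin{lemma}\label{towers}
Assume $\BPFA$. The relation ``there is no $(\gamma,\delta)$-tower'' is
$\Sigma_1$.
\end{lemma}

\begin{proof}
Call a set of reals $Y\in H(\omega_2)$ a \emph{$\gamma$-bound} if for every
$\eta<\gamma$, either $\cf(\eta)\le\omega$ or $\eta$ has a filtration with all
values in $Y$. This is a $\Sigma_1$ property of $Y$ and $\gamma$. A filtration
has at most $\aleph_1$ values, so $\gamma$-bounds exist by
Corollary~\ref{coding}(1).

By Lemma~\ref{common}, a $\gamma$-bound $Y$ contains every real coded by an
ordinal below $\gamma$. Hence it contains every term of every
$(\gamma,\delta)$-tower. The towers are therefore exactly the infinite branches
of the tree of finite sequences from $Y$ that satisfy \eqref{tower} as far as
they are defined. Membership in this tree is $\Delta_1$, uniformly in
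$Y,\gamma,\delta$. So there is no tower iff there exist a $\gamma$-bound $Y$ and
a rank function for its tree, and this is a $\Sigma_1$ condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enumeration}]
For $\gamma,\delta<\omega_2$ let
\[
e(\langle\gamma,\delta\rangle)=
\begin{cases}
a_0&\text{if $(a_n:n<\omega)$ is a $(\gamma,\delta)$-tower},\\
0&\text{if there is no such tower}.
\end{cases}
\]
In the first case $\delta$ codes $a_0$, so $e$ is well defined by
Lemma~\ref{common}. The first clause is $\Sigma_1$ as it stands, and the second
is $\Sigma_1$ by Lemma~\ref{towers}.

Finally, let $a_0$ be any real. By Corollary~\ref{coding}(2) and the
surjectivity of $\val$, we can choose recursively reals $a_{n+1}$ and ordinals
$\eta_n<\omega_2$ with $R(a_{n+1},\eta_n,a_n)$. If $\gamma<\omega_2$ is above all
the $\eta_n$, then $e(\langle\gamma,\eta_0\rangle)=a_0$. So $e$ is onto.
\end{proof}

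This completes the proof of Theorem B.

\section{Some questions}

In Section 2 the real $r$ serves only to define a ladder system and an
$\omega_1$-sequence of distinct reals. If these are taken as parameters, the
same proof yields from $\BPFA$ alone the $\Delta_1$ wellorder of the reals, in a
parameter from $H(\omega_2)$, that was found in \cite{CV}. The hypothesis
$\omega_1=\omega_1^{L[r]}$ is essential only to our proof of
Lemma~\ref{localization}, and we do not know how far it can be weakened.

\begin{question}
Does $\BPFA$, together with the nonexistence of $0^\#$, imply the boldface
$\mathbf{\Sigma}^1_3$-uniformization property?
\end{question}

An enumeration forces $2^{\aleph_0}\le\aleph_2$, so our argument does not
recover the large continuum of \cite{Ho26}.

\begin{question}
Is there a comparably short construction of a model of Martin's Axiom and
$\Sigma^1_3$-uniformization in which $2^{\aleph_0}>\aleph_2$?
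\end{question}

\end{document}
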